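# Split Torsion Pairs in the Module Category of an Artin Algebra

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 16D70, 16S90. Secondary 16G10, 16G70, 18E40.

ABSTRACT. Reiten and Ringel constructed split torsion pairs in the category of all modules over a concealed canonical algebra. We determine the split torsion pairs over an arbitrary artin algebra. Given a split torsion pair of finite length modules, either all of its extensions to arbitrary modules split or none does. The first case is characterized by a linear form on the Grothendieck group. In this case the extensions are classified by generic and Prüfer modules over a factor algebra, which is a product of almost concealed canonical algebras.

## Introduction.

Let $\Lambda$ be an artin algebra, $\operatorname{Mod}\Lambda$ the category of its left modules, and $\operatorname{mod}\Lambda$ the subcategory of modules of finite length. Extending Ringel's work [R1] on tame hereditary algebras, Reiten and Ringel [RR] considered a concealed canonical algebra and cut $\operatorname{mod}\Lambda$ immediately to the right of a sincere stable separating tubular family. They proved that all torsion pairs in $\operatorname{Mod}\Lambda$ extending this cut are split, and they listed these torsion pairs in terms of a generic module and the Prüfer modules. Our purpose is to remove all assumptions on the algebra and on the cut, and to find exactly when such a theorem holds.

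We use the notation of [RR]. For a class $\mathcal Z$ of modules, $l(\mathcal Z)$ consists of the modules $M$ with $\operatorname{Hom}(M,\mathcal Z)=0$, and $r(\mathcal Z)$ of those with $\operatorname{Hom}(\mathcal Z,M)=0$. The modules generated by $\mathcal Z$ form the class $g(\mathcal Z)$. In a torsion pair $(\mathcal X,\mathcal Y)$ the torsionfree class is written first, and the pair is *split* if $\operatorname{Ext}^1(\mathcal X,\mathcal Y)=0$.

A *cut* is a partition $(\mathbf p,\mathbf q)$ of the indecomposable modules of finite length such that $\operatorname{Hom}(\mathbf q,\mathbf p)=0$. (In the situation of [RR], our $\mathbf p$ includes the tubular family.) A torsion pair $(\mathcal X,\mathcal Y)$ in $\operatorname{Mod}\Lambda$ *lies over* the cut if $\mathbf p\subseteq\mathcal X$ and $\mathbf q\subseteq\mathcal Y$. Each split torsion pair lies over exactly one cut. We put
$$
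\mathcal C=r(\mathbf q),\qquad \mathcal Q=g(\mathbf q),\qquad \mathcal D=l(\mathbf p),\qquad \mathcal R=r(\mathcal D),\qquad \omega=\mathcal C\cap\mathcal D .
$$
The two extremal torsion pairs over the cut are $(\mathcal C,\mathcal Q)$ and $(\mathcal R,\mathcal D)$. We call
$$
B=\Lambda/\operatorname{ann}\omega
$$
the *support algebra* of $\omega$; it is zero if $\omega=0$.

Two conditions on a cut were introduced in [RR]. Condition (F) requires that a module $N\in\mathcal C$ has finite length whenever it has a finite length submodule $U$ with $N/U\in\mathcal Q$. The class $\mathbf q$ is *numerically almost determined* if some additive function $\delta\colon K_0(\Lambda)\to\mathbb Z$ is non-positive on $\mathbf p$, non-negative on $\mathbf q$, and vanishes on only finitely many isomorphism classes in $\mathbf q$.

Finally, the endomorphism algebra of a tilting sheaf on a noncommutative curve of genus zero is called *almost concealed canonical*. Such an algebra comes with a *standard cut* (see section 5). Tilting bundles give the concealed canonical algebras and the cuts studied in [RR].

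**Theorem 1.** *For any cut of any artin algebra, the following are equivalent.*

(i) *Some torsion pair over the cut splits.*

(ii) *Every torsion pair over the cut splits.*

(iii) $\operatorname{Ext}^1(\mathcal C,\mathcal D)=0$.

(iv) *Condition* (F) *holds.*

(v) *The class $\mathbf q$ is numerically almost determined.*

(vi) $\operatorname{Ext}^1(\omega,\omega)=0$.

(vii) *Every module in $\omega$ is a direct sum of indecomposable modules.*

(viii) *We have $B=B_1\times\dots\times B_r$ with $r\ge0$, where each $B_i$ is almost concealed canonical and the cut restricts to a standard cut of $B_i$.*

Thus the sufficient criteria of [RR] are also necessary, and the existence of a split extension forces the presence of curves of genus zero whenever $\omega\neq0$.

For the second theorem, let $T$ be the direct sum of the modules $X\in\mathbf q$ with $\tau X\in\operatorname{add}\mathbf p$, one from each isomorphism class. Here $\tau$ is the Auslander-Reiten translation. The module $T$ has finite length.

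**Theorem 2.** *Assume that the conditions of Theorem 1 hold, and let $\mathbb X_i$ be the curve belonging to $B_i$.*

(a) *Every module has the form $M_1\oplus M_2\oplus M_3$ with $M_1\in\mathcal R$, $M_2\in\omega$, $M_3\in\mathcal Q$.*

(b) *The category $\omega$ is equivalent to the product of the categories of injective objects of $\operatorname{Qcoh}\mathbb X_i$, $1\le i\le r$. Its indecomposables are one generic module $G_i$ for each $i$, and finitely many Prüfer modules for each point of each $\mathbb X_i$.*

(c) *For each $i$, choose either all indecomposable $B_i$-modules in $\omega$, or the Prüfer modules belonging to a subset of $\mathbb X_i$. The direct sums of copies of the chosen modules and of a module in $\mathcal Q$ form a torsion class. Each torsion pair over the cut arises from exactly one such choice.*

(d) *If $W$ is the direct sum of the indecomposables in $\omega$, then $\mathcal D=g(T\oplus W)$. In particular, for $r=0$ the only torsion class over the cut is $g(T)$.*

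Together, the two theorems describe all split torsion pairs in $\operatorname{Mod}\Lambda$ in terms of the cuts of $\operatorname{mod}\Lambda$. In section 12 of [RR], the authors remark that they know no split torsion pair over the cut on the *left* of a tubular family. We show that there is none. We also show that no torsion pair over an irrational cut of a tubular algebra splits.

Let us indicate what was known. The implication (v) $\Rightarrow$ (iv), and the splitting of $(\mathcal C,\mathcal Q)$ under (F), are Proposition 1 of [RR] and the remark following it. (We quote [RR] by the numbering of the arXiv version.) For torsion pairs with $\Lambda$ torsionfree, Colpi, Mantese and Tonolo [CMT] showed that (F) is equivalent to the $\Sigma$-pure-injectivity of the associated cotilting module, and to the heart being locally noetherian. Their filtration argument gives (iv) $\Rightarrow$ (iii). Angeleri Hügel and Kussin [AK2, section 2] identified the heart with $\operatorname{Qcoh}\mathbb X$ under several hypotheses. Among these are splitting, $\Sigma$-pure-injectivity, and the absence of non-zero Ext-projective torsion modules. Section 5 follows their idea, which rests on Lenzing's description of noetherian hereditary categories [L]. For hereditary algebras see also [AKT] and the recent account [AHK].

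The new points are that a single split extension implies all the other conditions, that an arbitrary cut can be reduced to the support algebra $B$, and that a defect function always exists in the split case.

Sections 1 and 2 contain the preliminaries and the sufficient criteria. The reduction to $B$ is carried out in section 3. In section 4 we construct non-split extensions when (F) fails over $B$, and in section 5 we identify $B$ when (F) holds. Section 6 returns to $\Lambda$ and constructs the defect function. The theorems are proved in section 7, and section 8 gives applications.

## 1. Cuts.

In this section we collect the facts which hold for every cut.

Let $\Lambda$ be an artin algebra over the commutative artinian ring $k$, with duality $D$. For $X$ of finite length and $M$ arbitrary, there are the Auslander-Reiten formulas [Kr], natural in $M$:
$$
D\operatorname{Ext}^1(X,M)\simeq\overline{\operatorname{Hom}}(M,\tau X),\qquad
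\operatorname{Ext}^1(M,\tau X)\simeq D\underline{\operatorname{Hom}}(X,M).
$$

A module is *filtered* by a class $\mathbf s$ if it is the union of a continuous well-ordered chain of submodules, starting with $0$, whose successive factors lie in $\mathbf s$. We need Eklof's lemma and the theorem of Eklof and Trlifaj (see [GT]):

(E1) If $M$ is filtered by $\mathbf s$ and $\operatorname{Ext}^1(\mathbf s,Y)=0$, then $\operatorname{Ext}^1(M,Y)=0$.

(E2) For each set $\mathbf s$ of modules and each module $M$, there is an exact sequence $0\to M\to E\to E'\to0$ with $\operatorname{Ext}^1(\mathbf s,E)=0$ and $E'$ filtered by $\mathbf s$.

Fix a cut $(\mathbf p,\mathbf q)$. The class $\operatorname{add}\mathbf p$ is closed under submodules, extensions and $\tau$. The class $\operatorname{add}\mathbf q$ is closed under factor modules, extensions and $\tau^{-1}$. By Lemmas 3 and 4 of [RR], $(\mathcal C,\mathcal Q)$ is a torsion pair. The modules in $\mathcal C$ and in $\mathcal Q$ are the directed unions of submodules in $\operatorname{add}\mathbf p$ and in $\operatorname{add}\mathbf q$, respectively. Every torsion pair $(\mathcal X,\mathcal Y)$ over the cut satisfies
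$$
\mathcal R\subseteq\mathcal X\subseteq\mathcal C,\qquad \mathcal Q\subseteq\mathcal Y\subseteq\mathcal D .
$$

Any two indecomposable summands $X,X'$ of $T$ satisfy $\operatorname{Hom}(X,\tau X')=0$. By Skowroński's lemma [S], their number is therefore at most the number of simple modules. So $T$ has finite length.

**Lemma 1.** (a) *The groups $\operatorname{Ext}^1(\mathbf p,\mathcal D)$, $\operatorname{Ext}^1(T,\mathcal D)$ and $\operatorname{Ext}^1(\mathcal C,\mathbf q)$ vanish.*

(b) *Every exact sequence $0\to Y\to E\to X\to0$ with $Y\in\mathcal D$ and $X\in\mathcal C$ is pure.*

(c) *The classes $\mathcal C,\mathcal D,\omega$ are definable. In particular, they are closed under products, direct limits and pure-injective envelopes.*

Proof: Part (a) follows from the Auslander-Reiten formulas. A map from a finite length module to $X$ has its image in $\operatorname{add}\mathbf p$, so it lifts to $E$ by (a). This is (b). Finally, $\mathcal C$ and $\mathcal D$ are defined by the vanishing of the coherent functors $\operatorname{Hom}(Q,-)$ for $Q\in\mathbf q$ and $DP\otimes-$ for $P\in\mathbf p$; see [P]. $\square$

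The cut restricts to a cut of any factor algebra $\Lambda'$ of $\Lambda$. The classes $\mathcal C,\mathcal Q,\mathcal D$ of the restricted cut are the intersections of the original ones with $\operatorname{Mod}\Lambda'$. For $\mathcal C$ and $\mathcal Q$ this follows from their description as unions. For $\mathcal D$, note that the image of a map from a $\Lambda'$-module to a module in $\mathbf p$ is a $\Lambda'$-module in $\operatorname{add}\mathbf p$. In particular, **the restricted cut of $B$ has the same class $\omega$, and $\omega$ is faithful over $B$.** We will also use that $\operatorname{Ext}^1_{\Lambda'}$ embeds into $\operatorname{Ext}^1_\Lambda$.

## 2. The finiteness condition.

The results of this section are essentially contained in [RR] and [CMT]. We include the short proofs because we make no faithfulness assumption.

A *$\mathbf q$-chain* is an infinite sequence $N_0\subset N_1\subset\cdots$ of modules in $\operatorname{add}\mathbf p$ such that all $N_{i+1}/N_i$ are non-zero and belong to $\operatorname{add}\mathbf q$.

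*Condition* (F) *holds if and only if there is no $\mathbf q$-chain.* Indeed, the union of a $\mathbf q$-chain violates (F). Conversely, if $U\subseteq N$ violates (F), then $N/U$ contains an infinite strictly ascending chain of submodules in $\operatorname{add}\mathbf q$. Its preimage in $N$ is a $\mathbf q$-chain.

**Proposition 1.** *If $\mathbf q$ is numerically almost determined, then* (F) *holds. If* (F) *holds, then $\operatorname{Ext}^1(\mathcal C,\mathcal D)=0$.*

Proof: Let $\delta$ be given, and let $Q_1,\dots,Q_m$ be the modules in $\mathbf q$ on which it vanishes. Suppose that $(N_i)$ is a $\mathbf q$-chain. The integers $\delta(N_i)$ are non-positive and non-decreasing. After deleting finitely many terms, we may assume that they are constant. Then each $N_i/N_0$ is a direct sum of copies of the $Q_s$. Since $\operatorname{Hom}(Q_s,N_i)=0$, the group $\operatorname{Hom}(Q_s,N_i/N_0)$ embeds into $\operatorname{Ext}^1(Q_s,N_0)$. This bounds the length of $N_i/N_0$ independently of $i$, a contradiction.

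Now assume (F) and let $X\in\mathcal C$. We construct a continuous chain of submodules $X_\alpha$ with $X_0=0$ and $X/X_\alpha\in\mathcal C$. If $X_\alpha\ne X$, choose a non-zero finite length submodule $U$ of $X/X_\alpha$. Let $N/U$ be the largest submodule of $(X/X_\alpha)/U$ in $\mathcal Q$. By (F), we have $N\in\operatorname{add}\mathbf p$, and we define $X_{\alpha+1}$ by $X_{\alpha+1}/X_\alpha=N$. At limit ordinals we use that $\mathcal C$ is closed under direct limits. Thus $X$ is filtered by $\operatorname{add}\mathbf p$, and the assertion follows from Lemma 1 and (E1). $\square$

## 3. The support algebra of $\omega$.

We first show that the modules in $\mathbf q$ which receive no non-zero map from $T$ are $B$-modules. Then we study the restricted cut of $B$. Condition (F) is not assumed in this section.

**Lemma 2.** *There is a module $E\in\mathcal D$ which generates $\mathbf q$, and whose largest submodule $E_0$ in $\mathcal Q$ is generated by $T$. Consequently, a module $M\in\operatorname{add}\mathbf q$ with $\operatorname{Hom}(T,M)=0$ is generated by $\omega$, and hence is a $B$-module.*

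Proof: Let $\Lambda'=\Lambda/\operatorname{ann}\mathbf q$, and let $T'$ be the analogue of $T$ for the restricted cut. If $X\in\mathbf q$ is not a summand of $T$, then the almost split sequence ending in $X$ lies in $\operatorname{add}\mathbf q$. It is therefore almost split over $\Lambda'$, so $X$ is not a summand of $T'$. Hence $T'\in\operatorname{add}T$, and for the first assertion we may assume that $\mathbf q$ is faithful.

Then $\Lambda$ embeds into a module in $\operatorname{add}\mathbf q$, so that $D\Lambda$ is generated by $\mathbf q$. Thus all injective modules lie in $\mathcal Q$, and no non-zero map to a module $P\in\mathbf p$ factors through an injective module. This gives $\operatorname{Hom}(M,P)\simeq D\operatorname{Ext}^1(\tau^{-1}P,M)$ for all $M$, so that
$$
\mathcal D=\{M\mid \operatorname{Ext}^1(\tau^{-1}\mathbf p,M)=0\}.\tag{1}
$$
By (E2) there is an exact sequence $0\to\Lambda\to E\to E'\to0$ with $E\in\mathcal D$ and $E'$ filtered by $\tau^{-1}\mathbf p$. By (E1), we have $\operatorname{Ext}^1(E',\mathcal D)=0$. Therefore $E$ generates every module in $\mathcal D$, and $\operatorname{Ext}^1(E,\mathcal D)=0$.

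Suppose that $X\in\mathbf q$ is not a summand of $T$. Then $\tau X\in\mathbf q$, so
$$
D\underline{\operatorname{Hom}}(X,E)\simeq\operatorname{Ext}^1(E,\tau X)=0 .
$$
Thus each map $X\to E$ factors through a projective module of finite length. An indecomposable projective module lies in $\mathbf p$ or in $\operatorname{add}T$, and $\operatorname{Hom}(X,\mathbf p)=0$. So the map factors through $\operatorname{add}T$. This proves that $E_0$ is generated by $T$.

If $\operatorname{Hom}(T,M)=0$, then all maps $E\to M$ vanish on $E_0$. Hence $M$ is generated by $E/E_0$, which lies in $\mathcal C\cap\mathcal D=\omega$. $\square$

**Lemma 3.** *Assume that $\omega$ is faithful.*

(a) *We have $\Lambda\in\operatorname{add}\mathbf p$ and $D\Lambda\in\operatorname{add}\mathbf q$.*

(b) *The modules in $\mathcal C$ have projective dimension at most one. Those in $\mathcal D$ have injective dimension at most one.*

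(c) *We have $T=0$. Hence $\tau\mathbf q\subseteq\mathbf q$, every module in $\mathcal Q$ is generated by $\omega$, and $\mathcal D=\{M\mid\operatorname{Ext}^1(\mathbf p,M)=0\}$.*

Proof: (a) The module $\Lambda$ embeds into a module in $\omega$, and this module generates $D\Lambda$. So $\Lambda\in\mathcal C$ and $D\Lambda\in\mathcal D$.

(b) We argue as in [RR, Corollary 2]. By (a), the first syzygy of a simple module $S$ lies in $\operatorname{add}\mathbf p$, and its first cosyzygy lies in $\operatorname{add}\mathbf q$. Lemma 1 gives $\operatorname{Ext}^2(S,\mathcal D)=0=\operatorname{Ext}^2(\mathcal C,S)$ for all $S$.

(c) We first prove the following, for $Y\in\operatorname{add}\mathbf p$:
$$
\operatorname{Hom}(Y,\tau T)=0\ \Longrightarrow\ \operatorname{Hom}(Y,T)=0.\tag{2}
$$
Let $X$ be an indecomposable summand of $T$; by (a) it is not projective. Let $Z$ be an indecomposable summand of the middle term of the almost split sequence ending in $X$.

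If $Z\in\mathbf q$, then $Z$ is not projective, and there is an irreducible map $\tau Z\to\tau X$. Thus $\tau Z\in\mathbf p$ and $Z\in\operatorname{add}T$. If $Z\in\mathbf p$, then $Z$ is not injective, and there is an irreducible map $X\to\tau^{-1}Z$. Thus $\tau^{-1}Z\in\mathbf q$ and $Z\in\operatorname{add}\tau T$.

Every map $Y\to X$ factors through this middle term. If $\operatorname{Hom}(Y,\tau T)=0$, it follows that $\operatorname{Hom}(Y,T)=\operatorname{rad}\operatorname{End}(T)\cdot\operatorname{Hom}(Y,T)$. Since the radical is nilpotent, (2) follows.

Suppose now that $T\neq0$. Choose an indecomposable projective module $P$ with $\operatorname{Hom}(P,\tau T)\ne0$. As $\operatorname{Ext}^1(T,T)=0$, there is a universal extension
$$
0\to P\to M\to T^m\to0\qquad\text{with }\operatorname{Ext}^1(T,M)=0 .
$$
By (a), no non-zero map to $\tau T$ factors through an injective module. Hence $\operatorname{Hom}(M,\tau T)=0$.

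Write $M=M'\oplus M''$ with $M'\in\operatorname{add}\mathbf p$ and $M''\in\operatorname{add}\mathbf q$. By (2), $M'$ is contained in $P$, and so is a direct summand of $P$. We cannot have $M'=P$, since $\operatorname{Hom}(P,\tau T)\neq0$. Thus $M\in\operatorname{add}\mathbf q$. For any $U\in\omega$, the outer terms of the exact sequence
$$
\operatorname{Hom}(M,U)\to\operatorname{Hom}(P,U)\to\operatorname{Ext}^1(T^m,U)
$$
are zero. This contradicts the faithfulness of $\omega$, so $T=0$.

It follows that $\tau\mathbf q\subseteq\mathbf q$ and $\tau^{-1}\mathbf p\subseteq\mathbf p$. The remaining assertions follow from Lemma 2, from (1), and from Lemma 1. $\square$

## 4. Non-split extensions.

In this section a $\mathbf q$-chain is used to produce one non-split sequence which rules out splitting for all torsion pairs over the cut at once. The second step below is an argument of Bass [B]. The third uses a tree module and Hunter's counting argument; see [HT] and [Tr] for this method.

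**Proposition 2.** *Assume that $\omega$ is faithful and that* (F) *fails.*

(a) *There are a submodule $L$ of a product of modules in $\mathbf p$ and a module $Y\in\mathcal Q$ with $\operatorname{Ext}^1(L,Y)\ne0$.*

(b) *We have $\operatorname{Ext}^1(\omega,\omega)\neq0$.*

Proof: Let $(N_i)$ be a $\mathbf q$-chain with union $N$. Put
$$
Z_i=N_i/N_0,\qquad Y_i=\tau Z_{i+1},\qquad Y=\bigoplus_{i\ge0}Y_i .
$$
By Lemma 3, the $Y_i$ belong to $\operatorname{add}\mathbf q$, so $Y\in\mathcal Q$.

*Step 1. There are maps $f_i\colon N_i\to Y_i$ such that $f_i|_{N_0}$ does not extend to $N_{i+1}$.*

Since $\operatorname{Hom}(\mathbf q,\Lambda)=0$, we have $\operatorname{Ext}^1(-,Y_i)\simeq D\operatorname{Hom}(Z_{i+1},-)$. The identity of $Z_{i+1}$ does not factor through its proper submodule $Z_i$. Therefore the restriction map $\operatorname{Ext}^1(Z_{i+1},Y_i)\to\operatorname{Ext}^1(Z_i,Y_i)$ has a non-zero element $e$ in its kernel. As $\operatorname{Ext}^1(N_{i+1},Y_i)=0$, the element $e$ is the image of some map $N_0\to Y_i$ under the connecting homomorphism. This map does not extend to $N_{i+1}$, since $e\ne0$. It does extend to $N_i$, since $e$ restricts to zero.

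*Step 2. We have $\operatorname{Ext}^1(N,Y)\neq0$.*

Suppose otherwise, and regard the $f_i$ as maps to $Y$. The usual presentation $0\to\bigoplus N_i\to\bigoplus N_i\to N\to0$ then yields maps $h_i\colon N_i\to Y$ with $f_i=h_i-h_{i+1}|_{N_i}$. Thus, for every $n$,
$$
h_0=f_0+f_1|_{N_0}+\dots+f_n|_{N_0}+h_{n+1}|_{N_0}.
$$
Let $\pi_n\colon Y\to Y_n$ be the projection. Since $N_0$ has finite length, $\pi_nh_0=0$ for some $n$. Then $-\pi_nh_{n+1}$ extends $f_n|_{N_0}$, contrary to Step 1.

*Step 3. Proof of* (a).

Choose an infinite cardinal $\kappa\ge|\Lambda|,|Y|$ with $\kappa^{\aleph_0}=2^\kappa$. Any sufficiently large strong limit cardinal of countable cofinality will do. Let $\sigma$ run through the finite sequences of elements of $\kappa$, write $|\sigma|$ for the length of $\sigma$, and put
$$
S=\bigoplus_\sigma N_{|\sigma|}\ \subseteq\ \Pi=\prod_\sigma N_{|\sigma|}.
$$
Let $\nu$ be an infinite sequence in $\kappa$, and let $x\in N_i$. Consider the element of $\Pi$ which has entry $x$ at all initial segments of $\nu$ of length at least $i$, and entry zero elsewhere. Its class modulo $S$ does not depend on $i$. We obtain in this way an embedding $\iota_\nu\colon N\to\Pi/S$.

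Distinct sequences have only finitely many common initial segments, so the sum of the images of the $\iota_\nu$ is direct. Write this sum as $L/S$, with $S\subseteq L\subseteq\Pi$. It is a direct sum of $2^\kappa$ copies of $N$. In the exact sequence
$$
\operatorname{Hom}(S,Y)\to\operatorname{Ext}^1(L/S,Y)\to\operatorname{Ext}^1(L,Y),
$$
the first term has at most $2^\kappa$ elements. By Step 2, the second has at least $2^{2^\kappa}$. Hence the third term is not zero.

*Step 4. Proof of* (b).

By (E2) and Lemma 3(c), $N$ embeds into a module $U\in\mathcal D$ such that $U/N$ is filtered by $\mathbf p$. Since $\mathcal C$ is closed under extensions and direct limits, we have $U\in\omega$. Again by Lemma 3(c), there is an epimorphism $U'\to Y$ with $U'\in\omega$. Now $\operatorname{pd}U\le1$ and $\operatorname{id}Y\le1$, so both maps
$$
\operatorname{Ext}^1(U,U')\to\operatorname{Ext}^1(U,Y)\to\operatorname{Ext}^1(N,Y)
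$$
are surjective. The assertion follows from Step 2. $\square$

## 5. Almost concealed canonical algebras.

We recall some facts about curves of genus zero, describe $\omega$ for a standard cut, and then characterize the standard cuts.

**Curves of genus zero** (see [AK1, sections 2 and 3], [Ku], [LP]). Such a curve $\mathbb X$ is given by a small connected abelian category $\operatorname{coh}\mathbb X$ over a field, subject to the following axioms. All objects are noetherian, and some object has infinite length. The Hom and Ext spaces are finite dimensional. There is an autoequivalence $\tau$ with $\operatorname{Ext}^1(X,Y)\simeq D\operatorname{Hom}(Y,\tau X)$. There is a tilting object. We use the following known properties.

(X1) The sheaves of finite length form a family of pairwise orthogonal stable tubes, indexed by the points of $\mathbb X$. Almost all tubes have rank one. Each coherent sheaf is the direct sum of a sheaf of finite length and a vector bundle. For a non-zero vector bundle $L$, the functor $\operatorname{Hom}(L,-)$ is exact on sheaves of finite length and does not vanish on any tube.

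(X2) The category $\operatorname{Qcoh}\mathbb X$ is a hereditary locally noetherian Grothendieck category. Its injective objects are the direct sums of copies of the Prüfer sheaves $S[\infty]$, with $S$ simple, and of the sheaf $\mathcal K$ of rational functions. The sheaf $\mathcal K$ is the injective envelope of a line bundle and has no simple subsheaf. The ring $\operatorname{End}\mathcal K$ is a division ring. For coherent $Y$, the dimension of $\operatorname{Hom}(Y,\mathcal K)$ over it is the rank of $Y$. The rank is finite, and it is zero precisely when $Y$ has finite length.

(X3) Let $V\in\operatorname{coh}\mathbb X$ be a tilting object and $A=\operatorname{End}(V)^{\rm op}$. Then $\mathbf R\operatorname{Hom}(V,-)$ is an equivalence $D^b(\operatorname{Qcoh}\mathbb X)\to D^b(\operatorname{Mod}A)$. It restricts to an equivalence $D^b(\operatorname{coh}\mathbb X)\to D^b(\operatorname{mod}A)$ (see also [HRS], [CF]). The functors $\Phi=\operatorname{Hom}(V,-)$ and $\Phi'=\operatorname{Ext}^1(V,-)$ commute with direct limits.

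The algebras $A$ in (X3) are the almost concealed canonical algebras; the name comes from [LM]. The *standard cut* attached to $V$ is
$$
\mathbf p=\{\Phi Y\mid\Phi'Y=0\},\qquad \mathbf q=\{\Phi'Y\mid\Phi Y=0\},
$$
where $Y$ runs through the indecomposable coherent sheaves. This is a cut because $\operatorname{coh}\mathbb X$ is hereditary and negative Ext groups vanish.

**Proposition 3.** *For a standard cut, $\omega$ is faithful, and $\Phi$ is an equivalence from the category of injective objects of $\operatorname{Qcoh}\mathbb X$ to $\omega$.*

Proof: As $\operatorname{Qcoh}\mathbb X$ is hereditary, every $A$-module has the form $\Phi Y\oplus\Phi'Y'$ with $\Phi'Y=0$ and $\Phi Y'=0$. The first summand lies in $\mathcal C$, since negative Ext groups vanish. The second lies in $\mathcal Q$, since $Y'$ is the union of its coherent subsheaves and $\Phi$ vanishes on these. Thus $\Phi$ is an equivalence from $\{Y\mid\Phi'Y=0\}$ to $\mathcal C$.

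Let $Y$ be injective. Its factor objects are injective, whereas no non-zero coherent sheaf is injective, by Serre duality. So $Y$ has no non-zero map to a coherent sheaf, and therefore $\Phi Y\in\omega$. Taking for $Y$ the injective envelope of $V$, we see that $A=\Phi V$ embeds into a module in $\omega$. Hence $\omega$ is faithful.

Conversely, suppose that $\Phi'Y=0$ and $\Phi Y\in\omega$. A coherent sheaf $Z$ has a subsheaf $Z'$ with $\Phi'Z'=0$ and $\Phi(Z/Z')=0$. Lemmas 1 and 3(b) give
$$
\operatorname{Ext}^1(Z',Y)\simeq\operatorname{Ext}^1_A(\Phi Z',\Phi Y)=0,\qquad
\operatorname{Ext}^1(Z/Z',Y)\simeq\operatorname{Ext}^2_A(\Phi'(Z/Z'),\Phi Y)=0 .
$$
Thus $\operatorname{Ext}^1(Z,Y)=0$ for all coherent $Z$, and $Y$ is injective by Baer's criterion. $\square$

We call $\Phi\mathcal K$ the *generic module* and the $\Phi S[\infty]$ the *Prüfer modules* of the standard cut.

**Proposition 4.** *Let $\Lambda$ be connected. If $\omega$ is faithful and* (F) *holds, then $\Lambda$ is almost concealed canonical and the cut is a standard cut.*

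Proof: Let $\mathcal H\subseteq D^b(\operatorname{mod}\Lambda)$ consist of the complexes $X$ with $H^0X\in\operatorname{add}\mathbf p$, $H^1X\in\operatorname{add}\mathbf q$, and no other cohomology. By Lemma 3, $\operatorname{add}\mathbf p$ is the torsionfree class of a split torsion pair, contains $\Lambda$, and consists of modules of projective dimension at most one. According to [HRS], the following then hold:

- $\mathcal H$ is a hereditary abelian category with $D^b(\mathcal H)\simeq D^b(\operatorname{mod}\Lambda)$;
- $\Lambda$ is a tilting object of $\mathcal H$;
- $\operatorname{add}\mathbf p$ is a torsion class in $\mathcal H$, with torsionfree class $(\operatorname{add}\mathbf q)[-1]$.

In particular, $\mathcal H$ is connected. We verify the other axioms of a curve.

*The base field.* By the lemma of Happel and Ringel [HR], a non-zero endomorphism of an indecomposable object of $\mathcal H$ without self-extensions is a monomorphism or an epimorphism. Hence an indecomposable projective $\Lambda$-module has no non-zero nilpotent endomorphism. So the centre of $\Lambda$, a local artinian ring, is a field. We take it as the base field $k$.

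*Serre duality.* Let $X\in\mathcal H$ be projective. Its subobject $H^0X$ is projective as well. Since $\operatorname{Ext}^1_{\mathcal H}(H^0X,D\Lambda[-1])=\operatorname{Hom}(H^0X,D\Lambda)$, we get $H^0X=0$. Thus $X=Q[-1]$ with $Q\in\operatorname{add}\mathbf q$ and $\operatorname{Ext}^1(Q,\mathbf q)=0$. Now $\tau\mathbf q\subseteq\mathbf q$ forces $Q=0$.

Let $X\in\mathcal H$ be injective. Its factor object $(H^1X)[-1]$ is injective as well. Since $\operatorname{Ext}^1_{\mathcal H}(\Lambda,(H^1X)[-1])=H^1X$, we get $X\in\operatorname{add}\mathbf p$. Then $\operatorname{Ext}^1(\mathbf p,X)=0$, so $X\in\mathcal D$ by Lemma 3(c), and $X=0$.

The algebra $\Lambda$ has global dimension at most two, so $D^b(\operatorname{mod}\Lambda)$ has a Serre functor $\nu$ [H]. For $X\in\mathcal H$ indecomposable, $\operatorname{Hom}(X,\nu X)\ne0$, and hence $\nu X$ lies in $\mathcal H$ or in $\mathcal H[1]$. In the first case $X$ would be projective. Dually, $\nu^{-1}X\in\mathcal H[-1]$. Therefore $\nu[-1]$ restricts to the required autoequivalence of $\mathcal H$, which we denote by $\tau_{\mathcal H}$.

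*An object of infinite length.* Suppose that $\mathcal H$ is a length category. The classes of its simple objects then form a basis of $K_0(\Lambda)$; let $s\ne0$ be their sum. For each simple object $S$, Serre duality shows that the Euler form satisfies
$$
\langle S,s\rangle=\dim\operatorname{End}S-\dim\operatorname{End}\tau_{\mathcal H}S=0 .
$$
So $\langle P,s\rangle=0$ for all indecomposable projective $\Lambda$-modules $P$. This means that $s=0$, a contradiction.

*All objects are noetherian.* For $Q\in\operatorname{add}\mathbf q$, a projective cover sequence $0\to P'\to P\to Q\to0$ gives an exact sequence $0\to Q[-1]\to P'\to P\to0$ in $\mathcal H$. It therefore suffices to consider an object $N_0\in\operatorname{add}\mathbf p$.

An ascending chain of subobjects of $N_0$ gives epimorphisms $N_0\to N_1\to\cdots$ in $\mathcal H$, with all $N_i\in\operatorname{add}\mathbf p$. Regard these as maps of modules. By the long exact cohomology sequence, the cokernel of $v_i\colon N_0\to N_i$ lies in $\operatorname{add}\mathbf q$. Let $N$ be the direct limit of the $N_i$ in $\operatorname{Mod}\Lambda$, with canonical maps $u_i\colon N_i\to N$. Then $N\in\mathcal C$ and $N/u_0(N_0)\in\mathcal Q$. By (F), $N$ has finite length.

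Since $N$ and $N_0$ are finitely presented, for all large $i$ there is $s_i\colon N\to N_i$ with $u_is_i=1$ and $s_iu_0=v_i$. Thus $N_i=s_i(N)\oplus\operatorname{Ker}u_i$, and $\operatorname{Ker}u_i$ is a direct summand of $\operatorname{Cok}v_i$. So $\operatorname{Ker}u_i$ lies in both $\operatorname{add}\mathbf p$ and $\operatorname{add}\mathbf q$, and is zero. Hence $u_i$ is an isomorphism for all large $i$, and the chain of subobjects is stationary.

We have shown that $\mathcal H=\operatorname{coh}\mathbb X$ for a curve of genus zero. For the tilting object $V=\Lambda$ we have $\Phi=H^0$ and $\Phi'=H^1$ on $\mathcal H$. So the standard cut is the given one. $\square$

## 6. The defect function.

We now pass from the support algebra back to $\Lambda$, which is again an arbitrary artin algebra.

**Proposition 5.** *Condition* (viii) *of Theorem 1 implies that $\mathbf q$ is numerically almost determined.*

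Proof: Let $G_i$ be the generic module of $B_i$, and write $\dim_i$ for the dimension over the division ring $\operatorname{End}G_i$. By (X2), $\dim_iG_i$ is finite. For a $\Lambda$-module $M$ of finite length we may therefore put
$$
\chi(M)=\sum_{i=1}^r\bigl(\dim_i\operatorname{Ext}^1_\Lambda(M,G_i)-\dim_i\operatorname{Hom}(M,G_i)\bigr).
$$
For $M'\subseteq M$, the long exact Ext sequence gives
$$
\chi(M)\le\chi(M')+\chi(M/M').
$$
Equality holds if all $\operatorname{Ext}^1_\Lambda(M',G_i)$ vanish, and so in particular for $M'\in\operatorname{add}\mathbf p$.

Let $\theta\colon K_0(\Lambda)\to\mathbb Z$ be the additive function which agrees with $\chi$ on the simple modules. Induction on the length shows that $\theta(M)\ge\chi(M)$ for all $M$. Since $\operatorname{add}\mathbf p$ is closed under submodules, it also shows that $\theta(M)=\chi(M)$ for $M\in\operatorname{add}\mathbf p$.

Let $P_1\to P_0\to T\to0$ be a minimal projective presentation, and let $\ell$ denote length over $k$. The function $\theta'(M)=\ell\operatorname{Hom}(P_0,M)-\ell\operatorname{Hom}(P_1,M)$ is additive. The exact sequence
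$$
0\to\operatorname{Hom}(T,M)\to\operatorname{Hom}(P_0,M)\to\operatorname{Hom}(P_1,M)\to D\operatorname{Hom}(M,\tau T)\to0
$$
shows that $\theta'(M)=\ell\operatorname{Hom}(T,M)-\ell\operatorname{Hom}(M,\tau T)$.

Put $\delta=\theta+\theta'$. Then
$$
\begin{aligned}
\delta(M)&=-\ell\operatorname{Hom}(M,\tau T)-\sum_i\dim_i\operatorname{Hom}(M,G_i)\ \le\ 0&&\text{for }M\in\mathbf p,\\
\delta(M)&\ge\ell\operatorname{Hom}(T,M)+\sum_i\dim_i\operatorname{Ext}^1_\Lambda(M,G_i)\ \ge\ 0&&\text{for }M\in\mathbf q .
\end{aligned}
$$

Suppose that $M\in\mathbf q$ and $\delta(M)=0$. Then $\operatorname{Hom}(T,M)=0$, so by Lemma 2, $M$ is a module over one of the algebras $B_i=\operatorname{End}(V)^{\rm op}$. Write $M=\Phi'Y$, where $Y$ is an indecomposable coherent sheaf with $\operatorname{Hom}(V,Y)=0$. We have
$$
\operatorname{Hom}(Y,\mathcal K)\simeq\operatorname{Ext}^1_{B_i}(M,G_i)\subseteq\operatorname{Ext}^1_\Lambda(M,G_i)=0,
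$$
so $Y$ has finite length.

The summands of $V$ generate the Grothendieck group, so one of them is a non-zero vector bundle $L$. From $\operatorname{Hom}(L,Y)=0$ and (X1), we see that some simple object of the tube containing $Y$ is not a composition factor of $Y$. Therefore the length of $Y$ is smaller than the rank of its tube. By (X1) there are only finitely many such $Y$. $\square$

## 7. The splitting theorem and the classification.

It remains to combine the results of the previous sections.

**Proof of Theorem 1.** Proposition 1 gives (v) $\Rightarrow$ (iv) $\Rightarrow$ (iii). The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (vi) are clear.

*Each of* (i) *and* (vi) *implies* (viii). Consider the restricted cut of $B$, for which $\omega$ is faithful. Suppose that it violates (F), and apply Proposition 2 to $B$. Since $\operatorname{Ext}^1_B$ embeds into $\operatorname{Ext}^1_\Lambda$, part (b) shows that (vi) fails. Part (a) gives modules $L,Y$ with $\operatorname{Ext}^1_\Lambda(L,Y)\neq0$. For every torsion pair in $\operatorname{Mod}\Lambda$ over the cut, $L$ is torsionfree and $Y$ is torsion. So (i) fails as well.

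Thus, if (i) or (vi) holds, the cut of $B$ satisfies (F). Then (viii) follows by applying Proposition 4 to the connected factors of $B$.

Proposition 5 gives (viii) $\Rightarrow$ (v). Proposition 3 and (X2) give (viii) $\Rightarrow$ (vii), since $\Phi$ commutes with direct sums.

Finally, assume (vii). Let $Y\in\omega$, and let $Y'\in\omega$ be its pure-injective envelope. Each product of copies of $Y'$ is pure-injective and lies in $\omega$. It is thus a direct sum of indecomposable pure-injective modules, and these have local endomorphism rings. A module all of whose powers decompose in this way is $\Sigma$-pure-injective [HZ]. Hence the pure submodule $Y$ of $Y'$ is pure-injective. Now (vi) follows from Lemma 1(b). $\square$

**Proof of Theorem 2.** (a) First split off the torsion submodule for $(\mathcal C,\mathcal Q)$. Then decompose the complement with respect to $(\mathcal R,\mathcal D)$.

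(b) This is Proposition 3, applied to the factors of $B$, together with (X1) and (X2).

(c) We proceed as in [RR, Proposition 4]. Call a set $\Sigma$ of indecomposables in $\omega$ *closed* if there is no non-zero map from a member of $\Sigma$ to an indecomposable in $\omega$ outside $\Sigma$.

Every torsion pair over the cut splits, so each indecomposable in $\omega$ is torsion or torsionfree. The torsion ones form a closed set. By (a) and (b), this set determines the torsion pair.

Conversely, let $\Sigma$ be closed. Let $\mathcal Y$ consist of the direct sums of a module in $\mathcal Q$ and of copies of members of $\Sigma$. Let $\mathcal X$ consist of the direct sums of a module in $\mathcal R$ and of copies of the other indecomposables in $\omega$. Then $\operatorname{Hom}(\mathcal Y,\mathcal X)=0$. By (a) and (b), every module is the direct sum of a module in $\mathcal X$ and a module in $\mathcal Y$. So $(\mathcal X,\mathcal Y)$ is a torsion pair, and it lies over the cut.

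It remains to list the closed sets. There are no non-zero maps between modules over different factors $B_i$, so we may consider a single curve. The epimorphisms $S[\infty]\to(\tau^{-1}S)[\infty]$ connect the Prüfer sheaves of each tube in a cycle. There are no non-zero maps between Prüfer sheaves of different tubes, nor from a Prüfer sheaf to $\mathcal K$. By (X1), a line bundle in $\mathcal K$ has a non-zero map to some simple object $S$ in each tube, and this map extends to $\mathcal K\to S[\infty]$. The closed sets are therefore exactly those described in (c).

(d) Clearly $T\oplus W\in\mathcal D$. Conversely, a module in $\mathcal D$ is the direct sum of a module in $\omega=\operatorname{Add}W$ and a module in $\mathcal Q$. The latter is generated by the module $E$ of Lemma 2. Now $E\simeq E_0\oplus E/E_0$, where $E_0$ is generated by $T$ and $E/E_0\in\omega$. $\square$

## 8. Applications and comments.

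We begin with a converse of the splitting theorem of [RR].

**Corollary 1.** *Let $\Lambda$ be connected. Then $\Lambda$ is almost concealed canonical if and only if there is a split torsion pair in $\operatorname{Mod}\Lambda$ whose cut satisfies $D\Lambda\in\operatorname{add}\mathbf q$ and $T=0$.*

Proof: If these conditions hold, then $D\Lambda$ is a $B$-module by Lemma 2. Hence $B=\Lambda$, and Theorem 1 applies. Conversely, a standard cut has these properties by Proposition 3, Lemma 3 and Theorem 1. $\square$

The next result settles the point left open in section 12 of [RR]. In fact, not even one tube can be moved to the torsion side.

**Corollary 2.** *Let $\mathbf t$ be a sincere stable tubular family separating $\mathbf p'$ from $\mathbf q'$. If $(\mathcal X,\mathcal Y)$ is a split torsion pair in $\operatorname{Mod}\Lambda$ with $\mathbf p'\subseteq\mathcal X$, then $\mathbf t\subseteq\mathcal X$.*

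Proof: Let $(\mathbf p,\mathbf q)$ be the cut of the torsion pair, and suppose that $\mathbf q$ meets $\mathbf t$. Then $\mathbf q$ contains a whole tube $\mathbf u$ of $\mathbf t$, since any two modules in a stable tube lie on a common cycle. We use that $\operatorname{add}\mathbf t$ is an exact abelian subcategory whose modules have projective dimension at most one [RR, section 2].

Let $0\ne N\in\operatorname{add}\mathbf p'$. The injective envelope of $N$ factors through $\operatorname{add}\mathbf u$. So $\operatorname{Hom}(N,\tau S)\neq0$ for some simple object $S$ of $\operatorname{add}\mathbf u$. Hence there is a non-split exact sequence $0\to N\to N'\to S\to0$.

We claim that $N'\in\operatorname{add}\mathbf p'$. Certainly $\operatorname{Hom}(\mathbf q',N')=0$. Let $f\colon X\to N'$ be a map with $X\in\mathbf t$. The composite $X\to S$ is zero or surjective. Its kernel lies in $\operatorname{add}\mathbf t$, and so is annihilated by $f$. If the composite were surjective, $f$ would induce a splitting of the sequence. Thus the composite is zero, and $f=0$. This proves the claim.

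Iterating this construction gives a $\mathbf q$-chain, which contradicts Theorem 1. $\square$

Now let $\Lambda$ be tubular. We use the tubular families $\mathbf t_\alpha$, $\alpha\in\mathbb Q^+$, and the classes $\mathbf p_w,\mathbf q_w$, $w\in\mathbb R^+$, of [RR, section 13]. There are $h_0,h_\infty\in K_0(\Lambda)$ such that the class of any module in a homogeneous tube of $\mathbf t_\alpha$ is a positive rational multiple of $h_0+\alpha h_\infty$ (see [R2], [Ku]).

**Corollary 3.** *Let $(\mathcal X,\mathcal Y)$ be a split torsion pair with $\mathbf t_\alpha\subseteq\mathcal X$ and $\mathbf t_\beta\subseteq\mathcal Y$ for some $\alpha<\beta$ in $\mathbb Q^+$. Then it lies over the cut $(\mathbf p_w\cup\mathbf t_w,\mathbf q_w)$ for some rational $w$. In particular, for irrational $w$, no torsion pair over $(\mathbf p_w,\mathbf q_w)$ splits.*

Proof: Let $(\mathbf p,\mathbf q)$ be the cut of the torsion pair. Each tube of $\mathbf t_\gamma$ generates $\mathbf q_\gamma$ and cogenerates $\mathbf p_\gamma$. Hence $\mathbf q_\gamma\subseteq\mathbf q$ if $\mathbf q$ meets $\mathbf t_\gamma$, and $\mathbf p_\gamma\subseteq\mathbf p$ if $\mathbf p$ meets $\mathbf t_\gamma$. Let $w$ be the infimum of the $\gamma$ such that $\mathbf q$ meets $\mathbf t_\gamma$. Then $\alpha\le w\le\beta$, $\mathbf p_w\subseteq\mathbf p$ and $\mathbf q_w\subseteq\mathbf q$. If $w$ is rational, Corollary 2 finishes the proof.

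Suppose that $w$ is irrational, and take $\delta$ as in Theorem 1(v). Then $\delta(h_0)+\gamma\,\delta(h_\infty)$ is non-positive for rational $\gamma$ with $0<\gamma<w$, and non-negative for rational $\gamma>w$. Hence $\delta(h_0)+w\,\delta(h_\infty)=0$, so that both integers $\delta(h_0)$ and $\delta(h_\infty)$ are zero. Thus $\delta$ vanishes on infinitely many modules in $\mathbf q$, a contradiction. $\square$

**Remark.** For irrational $w$, Theorem 6 and Lemma 11 of [RR] show that every indecomposable module, of any length, lies in $r(\mathbf q_w)$ or in $g(\mathbf q_w)$. Nevertheless, by Corollary 3 this torsion pair does not split. So splitting cannot be tested on indecomposable modules.

**Example.** Theorem 1 restricts the support algebra $B$, but the rest of $\Lambda$ can be arbitrary. Let $B$ be any finite product of almost concealed canonical $k$-algebras, and let $(\mathbf p,\mathbf q_B)$ be the union of their standard cuts. Let $A$ be any artin $k$-algebra, and $M$ a $B$-$A$-bimodule, central over $k$, with ${}_BM\in\operatorname{add}\mathbf q_B$. Put
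$$
\Lambda=\begin{bmatrix}B&M\\0&A\end{bmatrix},
$$
and let $\mathbf q$ consist of the indecomposable $\Lambda$-modules of finite length outside $\mathbf p$.

A $\Lambda$-module is a triple $(X,Y,M\otimes_AY\to X)$. If it has finite length, the image of the structure map lies in $\operatorname{add}\mathbf q_B$, so any summand of $X$ in $\mathbf p$ splits off from the triple. It follows that $(\mathbf p,\mathbf q)$ is a cut. A $\mathbf q$-chain would consist of $B$-modules, so there is none. The modules in $\mathcal C$ are $B$-modules, and so the support algebra of $\omega$ is $B$. In particular, every value $r\ge1$ occurs for connected algebras, and $\Lambda$ may be wild or have infinite global dimension.

## References.

[AHK] Angeleri Hügel, L., Hubery, A., Krause, H.: From finite to infinite length modules over tame hereditary algebras. arXiv:2604.27528.

[AK1] Angeleri Hügel, L., Kussin, D.: Large tilting sheaves over weighted noncommutative regular projective curves. Doc. Math. 22 (2017). arXiv:1508.03833.

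[AK2] Angeleri Hügel, L., Kussin, D.: Tilting and cotilting modules over concealed canonical algebras. Math. Z. 285 (2017). arXiv:1508.03752.

[AKT] Angeleri Hügel, L., Kerner, O., Trlifaj, J.: Large tilting modules and representation type. Manuscripta Math. 132 (2010). arXiv:0804.0815.

[B] Bass, H.: Finitistic dimension and a homological generalization of semi-primary rings. Trans. Amer. Math. Soc. 95 (1960), 466-488.

[CF] Colpi, R., Fuller, K.R.: Tilting objects in abelian categories and quasitilted rings. Trans. Amer. Math. Soc. 359 (2007), 741-765.

[CMT] Colpi, R., Mantese, F., Tonolo, A.: Cotorsion pairs, torsion pairs, and $\Sigma$-pure-injective cotilting modules. J. Pure Appl. Algebra 214 (2010). arXiv:0806.4345.

[GT] Göbel, R., Trlifaj, J.: Approximations and Endomorphism Algebras of Modules. De Gruyter (2006).

[H] Happel, D.: Triangulated Categories in the Representation Theory of Finite Dimensional Algebras. London Math. Soc. Lecture Note Series 119 (1988).

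[HR] Happel, D., Ringel, C.M.: Tilted algebras. Trans. Amer. Math. Soc. 274 (1982), 399-443.

[HRS] Happel, D., Reiten, I., Smalø, S.O.: Tilting in abelian categories and quasitilted algebras. Memoirs Amer. Math. Soc. 575 (1996).

[HT] Herbera, D., Trlifaj, J.: Almost free modules and Mittag-Leffler conditions. Adv. Math. 229 (2012). arXiv:0910.4277.

[HZ] Huisgen-Zimmermann, B.: Purity, algebraic compactness, direct sum decompositions, and representation type. In: Infinite Length Modules. Birkhäuser (2000).

[Kr] Krause, H.: A short proof for Auslander's defect formula. Linear Algebra Appl. 365 (2003), 267-270.

[Ku] Kussin, D.: Noncommutative curves of genus zero: related to finite dimensional algebras. Memoirs Amer. Math. Soc. 942 (2009).

[L] Lenzing, H.: Hereditary noetherian categories with a tilting complex. Proc. Amer. Math. Soc. 125 (1997), 1893-1901.

[LM] Lenzing, H., Meltzer, H.: Tilting sheaves and concealed-canonical algebras. CMS Conf. Proc. 18 (1996), 455-473.

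[LP] Lenzing, H., de la Peña, J.A.: Concealed-canonical algebras and separating tubular families. Proc. London Math. Soc. 78 (1999), 513-540.

[P] Prest, M.: Purity, Spectra and Localisation. Cambridge University Press (2009).

[R1] Ringel, C.M.: Infinite dimensional representations of finite dimensional hereditary algebras. Symposia Math. 23 (1979), 321-412.

[R2] Ringel, C.M.: Tame Algebras and Integral Quadratic Forms. Springer LNM 1099 (1984).

[RR] Reiten, I., Ringel, C.M.: Infinite dimensional representations of canonical algebras. Canad. J. Math. 58 (2006), 180-224. arXiv:math/0206195.

[S] Skowroński, A.: Regular Auslander-Reiten components containing directing modules. Proc. Amer. Math. Soc. 120 (1994), 19-26.

[Tr] Trlifaj, J.: Tree modules and limits of the approximation theory. arXiv:1801.02970.
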